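\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hh}{\hat h}
\newcommand{\ub}{u^\flat}

\begin{document}
\title{Nonsingular Rainbow Universes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rainbow functions $f,g$ remove the big bang from the flat FRW universe and from every universe near it, with no symmetry assumed. We require the metric seen by low-energy probes to be causal, past geodesically complete and of bounded curvature. For a barotropic fluid with subluminal sound, and under a mild regularity assumption, this holds if and only if there is a finite limiting density $\rho_*$ near which $f/g$ and $1/[(\rho_*-\rho)f]$ are bounded. The Magueijo--Smolin dispersion relation gives a nonlinearly stable bounce. For the relation of Amelino-Camelia et al., arbitrarily small rotation can produce closed timelike curves.
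\end{abstract}
\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest a modified dispersion relation (MDR) near the Planck energy $E_{Pl}$,
\[
E^2f(E)^2-p^2g(E)^2=m^2,\qquad f(0)=g(0)=1 .
\]
In gravity's rainbow \cite{MS04}, the functions $f$ and $g$ also determine the metric that a particle of energy $E$ probes. Two standard choices are those of Amelino-Camelia et al.\ \cite{AC} and of Magueijo and Smolin \cite{MS02}:
\begin{align}
f&=\frac{e^{E/E_{Pl}}-1}{E/E_{Pl}},\qquad g=1,\label{AC}\\
f&=g=\frac1{1-E/E_{Pl}} .\label{MS}
\end{align}

Ling \cite{Ling} proposed evaluating $f$ and $g$ at the mean energy $\epsilon$ of the particles that fill the universe, which makes them functions of the density $\rho$. Ling and Wu \cite{LW} found bounces of the effective scale factor in this scheme. Awad, Ali and Majumder \cite{AAM} then gave two general criteria. A flat FRW universe has no singularity at finite time if
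\begin{itemize}
\item[(i)] $f$ grows at least as fast as $\sqrt\rho$, or
\item[(ii)] $1/f$ is differentiable and vanishes at some finite density.
\end{itemize}
They applied (i) to Eq.~(\ref{AC}) and (ii) to Eq.~(\ref{MS}). Similar criteria hold in Gauss--Bonnet and massive gravity \cite{Hendi}. Santos, Gubitosi and Amelino-Camelia \cite{SGA} pointed out that an MDR also changes the equation of state, and found only singular examples in their own treatment. Static solutions and their stability were studied in \cite{Khodadi}. Outside rainbow gravity, conformal and disformal changes of metric have been used to remove the big bang from homogeneous models; see, e.g., \cite{frames}.

These results concern highly symmetric solutions. The singularity theorems apply to open sets of initial data, so a resolution of the big bang should also survive arbitrary small perturbations. In this paper we find necessary and sufficient conditions for this in the full nonlinear theory. Criterion (i) never suffices. A form of criterion (ii) is necessary, and it suffices exactly when $f/g$ is bounded. We allow a general relation between $\epsilon$ and $\rho$ and a nonlinear equation of state.

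\section{Rainbow Cosmology without Symmetry}

We set $8\pi G=1$. The FRW models of \cite{Ling,AAM} contain two metrics,
\[
\hh=-\frac{dt^2}{f^2}+\frac{a^2}{g^2}\,d\mathbf x^2,\qquad h=-dt^2+a^2d\mathbf x^2 .
\]
The modified Friedmann equations are Einstein's equations for the \emph{thermal metric} $\hh$. In terms of $d\tau=dt/f$ and $\hat a=a/g$ it is the usual FRW solution, so $\hh$ is incomplete for every $f$ and $g$. Criteria (i) and (ii) test the time $t$, which is the proper time of the \emph{low-energy metric} $h$. This is the metric that we study.

To drop the symmetry, let $(\hh,u,\rho)$ solve the Einstein--Euler equations, with $u$ the unit velocity and $\ub=\hh(u,\cdot)$. We apply the rainbow rescaling in the rest frame of the fluid, where $\epsilon$ is defined:
\begin{equation}\label{h}
h=-f(\rho)^2\,\ub\otimes\ub+g(\rho)^2\,(\hh+\ub\otimes\ub).
\end{equation}
This is a disformal transformation (cf.\ \cite{CLB}), and it reproduces the FRW models above. The choice of frame is our one modelling assumption. It plays no role when $f=g$.

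The pressure $P(\rho)$ is smooth on $(0,\infty)$, with
\[
P(0^+)=0,\qquad 0<P'\le\chi<1 .
\]
This includes $P=(\gamma-1)\rho$ for $1<\gamma<2$. The functions $f,g$ are smooth and positive on $(0,\rho_*)$, where $\rho_*\le\infty$. When $\rho_*<\infty$ we put $\xi=\rho_*-\rho$ and assume that, as $\xi\to0$,
\begin{equation}\label{reg}
\frac{\xi f_\xi}{f}\to-\alpha,\qquad \frac{\xi g_\xi}{g}\to-\beta,\qquad
\frac{\xi^2f_{\xi\xi}}f,\ \frac{\xi^2g_{\xi\xi}}g=O(1)
\end{equation}
for some real $\alpha,\beta$. Poles, zeros and branch points, with or without logarithms, are all allowed. When $\rho_*=\infty$ we assume nothing more.

Initial data consist of a complete Riemannian 3-manifold $(\Sigma,q)$ and a second fundamental form $K=\frac12\partial_\tau q$. The constraint equations give the energy and momentum densities
\[
\mu=\rho+(\rho+P)|w|^2,\qquad J=(\rho+P)\Gamma w ,
\]
where $w$ is the spatial part of $u$ and $\Gamma=\sqrt{1+|w|^2}$. These relations are invertible near $w=0$. Hence near FRW data \emph{$q$ and $K$ can be chosen freely}, and the constraints determine the fluid.

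Fix $\rho_0<\rho_*$ and $\hat H_0=\sqrt{\rho_0/3}$. Smooth data are \emph{$(m,\delta)$-close} to FRW if
\[
\sum_{j\le m}\big(|\nabla^j\mathrm{Ric}(q)|+|\nabla^j(K-\hat H_0q)|\big)\le\delta\quad\text{on }\Sigma .
\]
The rainbow universe $M$ is the component of $\{\rho<\rho_*\}$ that contains $\Sigma$, within the maximal past Cauchy development of $\hh$. We call it \emph{nonsingular} if
\begin{itemize}
\item[(a)] $h$ has no closed causal curves;
\item[(b)] all causal geodesics of $h$, and all flow lines, have infinite affine or proper length toward the past;
\item[(c)] the Riemann tensor of $h$ is bounded in orthonormal frames comoving with the fluid.
\end{itemize}
A model is \emph{stably nonsingular} if, for some $m$ and $\delta>0$, all $(m,\delta)$-close data give nonsingular universes.

We use the Cauchy stability of the Einstein--Euler equations \cite{CB}. Take a smooth solution with $\rho>0$ on a slab $[\tau_1,\tau_0]\times T^3$, in Gaussian coordinates. For each $j$ there is an $m$ such that smooth data sufficiently $C^m$-close to its data on one slice give a solution on the slab that is as $C^j$-close as we wish. The solution is locally unique and obeys the usual domain of dependence property.

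For the FRW background this extends uniformly to every complete $\Sigma$. Let $r$ exceed the distance on $\Sigma$ that FRW light covers during the slab. For $p\in\Sigma$, pull the data back by $\exp_p$ to a ball of radius $4r$. For small $\delta$ this map is a local diffeomorphism, and in normal coordinates the data are close to FRW data, with as many derivatives as needed if $m$ is large \cite{Eich}. Interpolate $(q,K)$ to FRW data outside radius $3r$ and close up to a torus; no constraint has to be solved. Near the normal geodesic through $p$, the resulting solution depends only on the original data and obeys bounds independent of $p$. By local uniqueness these pieces agree in Gaussian coordinates, and they form a solution on $[\tau_1,\tau_0]\times\Sigma$.

\section{When a Stably Nonsingular Rainbow Universe Is Possible}

\noindent\textbf{Theorem.} \emph{A rainbow model is stably nonsingular if and only if}
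\begin{equation}\label{crit}
\rho_*<\infty,\qquad \limsup_{\rho\to\rho_*}\frac fg<\infty,\qquad \liminf_{\rho\to\rho_*}\,(\rho_*-\rho)f>0 .
\end{equation}
\emph{If $\rho_*<\infty$ and $f/g$ is unbounded near $\rho_*$, then closed timelike curves occur for an open and dense subset of the data on $T^3$ near FRW.}

\medskip
We prove sufficiency first, and then the necessity of each condition.

\subsection{The conditions are sufficient}

Assume Eq.~(\ref{crit}). By Eq.~(\ref{reg}), $f=\xi^{-\alpha+o(1)}$ and $g=\xi^{-\beta+o(1)}$, so $\beta\ge\alpha\ge1$. Let $D$ denote the $\hh$-gradient projected orthogonally to $u$. We show that $M$ is nonsingular whenever the following hold.
\begin{itemize}
\item[(S1)] $M$ is bounded by $\Sigma$, which is spacelike for $h$, and by a past hypersurface $\Sigma_*$ on which $\rho=\rho_*$. Its closure is complete for the Riemannian metric $\hh+2\ub\otimes\ub$, and $\inf\rho>0$.
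\item[(S2)] There are local $\hh$-orthonormal frames $e_0=u,e_i$ in which the commutation coefficients $c^d_{ab}$, their first derivatives and the first two derivatives of $\rho$ are uniformly bounded.
\item[(S3)] $\inf u(\xi)>0$, and $(f/g)|D\xi|\le\vartheta\,u(\xi)$ for a constant $\vartheta<1$.
\end{itemize}

These hold for all data sufficiently close to FRW. The thermal FRW solution is smooth on a finite slab in which $\rho$ decreases from $2\rho_*$ to $\rho_0$. Cauchy stability on this slab gives the uniform bounds, keeps $u(\xi)$ bounded below, and makes $D\xi$ and $w$ as small as we wish. Since $\kappa=\sup_{[\rho_0/2,\rho_*)}f/g$ is finite, (S1)--(S3) follow.

\emph{Curvature.} Put $\phi_0=f$ and $\phi_i=g$. The frame $E_a=e_a/\phi_a$ is $h$-orthonormal, and
\[
[E_a,E_b]=\sum_d\frac{\phi_d\,c^d_{ab}}{\phi_a\phi_b}E_d-E_a(\ln\phi_b)E_b+E_b(\ln\phi_a)E_a .
\]
For $a\ne b$, the ratio $\phi_d/\phi_a\phi_b$ is $1/f$, $1/g$ or $f/g^2$. Each is $O(1/f)$ because $f/g$ is bounded. By Eq.~(\ref{reg}), all commutation coefficients of $E_a$ are therefore $O(1/\xi f)$, and their derivatives along $E_a$ are $O(1/\xi^2f^2)$. The Riemann components are sums of such derivatives and of products of two coefficients. They are thus $O(1/\xi^2f^2)$, which is bounded. This proves (c).

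\emph{Causality.} Consider a future-directed $h$-causal curve with tangent $V=V^aE_a$ and parameter $\lambda$. Write $|V|^2=\sum_i(V^i)^2\le(V^0)^2$. By (S3),
\begin{equation}\label{dxi}
(1-\vartheta)\,u(\xi)\frac{V^0}{f}\le\frac{d\xi}{d\lambda}\le 2u(\xi)\frac{V^0}{f}.
\end{equation}
So $\xi$ increases strictly, which proves (a). Also, $|V|/g$ is at most a constant times $V^0/f$, so the length of the curve in the metric $\hh+2\ub\otimes\ub$ is at most a constant times the change in $\xi$. The curve therefore has a past limit point in the closure of $M$. If it is past inextendible in $M$, then $\xi\to0$ along it.

\emph{Completeness.} Along a geodesic, $V^0=-h(V,E_0)$ obeys
\[
-\frac{dV^0}{d\lambda}=\Theta_{ij}V^iV^j+\mathcal A_iV^iV^0 ,
\]
where the expansion tensor and the acceleration of $E_0$ are
\[
\Theta_{ij}=\frac{u(\ln g)\,\delta_{ij}+\hat\Theta_{ij}}{f},\qquad
\mathcal A_i=\frac{e_i(\ln f)+\hat{\mathcal A}_i}{g}.
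\]
Hats denote the corresponding thermal quantities, which are bounded. Using Eq.~(\ref{reg}), (S3) and $\alpha\le\beta$, we obtain, uniformly as $\xi\to0$,
\[
-\frac{dV^0}{d\lambda}\le-\frac{\beta\,u(\xi)}{\xi f}\,|V|\,\Big[(1-o(1))|V|-(\vartheta+o(1))V^0\Big].
\]
Fix $\vartheta'\in(\vartheta,1)$. For $\xi$ below some $\xi_1>0$, the energy $V^0$ cannot increase toward the past while $|V|\ge\vartheta'V^0$. This covers null geodesics. On a unit timelike geodesic, the opposite inequality means $V^0<(1-\vartheta'^2)^{-1/2}$. For $\xi\ge\xi_1$, the derivative $d\ln V^0/d\xi$ is bounded.

Hence $V^0$ is bounded toward the past on every causal geodesic. By Eq.~(\ref{dxi}), the affine length is at least a positive constant times
\[
\int_0f\,d\xi\ \ge\ \mathrm{const}\int_0\frac{d\xi}{\xi}=\infty .
\]
The same bound applies to flow lines, for which $V^0=1$. This proves (b).

The bound on $V^0$ has two further consequences. A freely falling probe is never blueshifted without limit. Also, a parallel frame along a timelike geodesic differs from $E_a$ by a bounded Lorentz transformation, so every freely falling observer feels bounded tidal forces.

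\subsection{The ratio $f/g$ must be bounded}

If $f/g\to\infty$, the light cones of $h$ open up to the rest spaces of the fluid. In a rotating fluid these spaces do not fit together into surfaces of simultaneity. That superluminal cones can spoil causality on suitable backgrounds is a familiar idea \cite{Adams}. Here it happens for generic small perturbations.

Let $\rho_*<\infty$, let $f/g$ be unbounded near $\rho_*$, and take data on $T^3$ near FRW. As before, $M$ has a smooth past boundary $\Sigma_*$ transverse to $u$. Consider
\[
I=\ub\wedge d\ub\wedge d\rho ,
\]
which is proportional to the scalar product of the vorticity with $D\rho$.

Suppose that $I\neq0$ at some $p\in\Sigma_*$. Then $\ub$ restricts to a contact form on $\Sigma_*$ near $p$. By Darboux's theorem it equals $dy_3+y_1dy_2-y_2dy_1$ in suitable coordinates. It is therefore nowhere zero on the tangent $Z$ of a small circle $y_1^2+y_2^2=\mathrm{const}$, $y_3=0$.

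Move this circle along the flow to a level set of small $\xi>0$. By continuity, $|\ub(Z)|\ge c$ and $(\hh+\ub\otimes\ub)(Z,Z)\le C$, with positive constants independent of $\xi$. Then
\[
h(Z,Z)\le-c^2f^2+Cg^2 .
\]
This is negative on level sets where $f/g$ is large, so the circle is a contractible closed timelike curve.

The condition that $I\ne0$ somewhere on $\Sigma_*$ is open by Cauchy stability. To see that it is dense, take any $p\in\Sigma_*$, and use normal coordinates $y$ about $p$ on the Gaussian slice through $p$. Make the following small changes, cut off away from $p$.
\begin{itemize}
\item Add $(b\cdot y)|y|^2q$ to $q$, with $b$ a constant vector. This changes the scalar curvature by $-20\,b\cdot y+O(|y|^2)$.
\item Add quadratic polynomials to the diagonal entries of $K-(\mathrm{tr}K)q$. This changes its divergence by any prescribed linear vector field, up to $O(|y|^2)$.
\end{itemize}
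These changes leave $\mu$, $J$ and the connection unchanged at $p$, and vary the first derivatives of $\mu$ and $J$ freely. They therefore vary the first spatial derivatives of $\rho$ and $w$ freely.

The Euler equations express the time derivatives of $\rho$ and $w$ linearly in the spatial ones, so $I(p)$ is a polynomial in the latter. It is not the zero polynomial. Indeed, in the rest frame the Euler equations fix only $u(\rho)$ and the acceleration, and leave the vorticity and $D\rho$ arbitrary. Thus arbitrarily small changes give $I(p)\neq0$. By Cauchy stability they correspond to arbitrarily small changes of the data on $\Sigma$. This proves the last statement of the theorem.

\subsection{The function $f$ needs at least a simple pole}

Let the model be stably nonsingular, with $\rho_*<\infty$. In the exact FRW solution, $d\xi/d\tau$ has a finite positive limit at $\xi=0$. Completeness of the flow lines therefore requires $\int_0f\,d\xi=\infty$, so $\alpha\ge1$. The previous subsection shows that $f/g$ is bounded, so $\beta\ge\alpha\ge1$. The Hubble rate of $h$ is then
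\[
H=\frac1f\frac{d\ln(g\hat a)}{d\tau}=-\frac{\beta+o(1)}{\xi f}\,\frac{d\xi}{d\tau}.
\]
Since $H^2$ is the sectional curvature of a spatial plane, (c) forces $\liminf\xi f>0$.

\subsection{The limiting density must be finite}

Let $\rho_*=\infty$. Rainbow functions can remove a singularity only by diverging there, so we look for incomplete solutions of bounded density. Such ``whimper'' singularities are known in tilted Bianchi V models \cite{whimper}. We give a direct proof that they occur arbitrarily close to flat FRW, for all our equations of state.

Take
\[
\hh=-d\tau^2+X^2dz^2+Y^2e^{2z}(dx^2+dy^2),\qquad u=\Gamma\partial_\tau-\frac wX\partial_z ,
\]
with all functions depending on $\tau$ only. A dot denotes $d/d\tau$. Put $H_Y=\dot Y/Y$, $\sigma=\dot X/X-H_Y$ and $v=w/\Gamma$. The constraints are
\begin{equation}\label{Vcon}
3H_Y^2+2\sigma H_Y-\frac3{X^2}=\mu,\qquad \frac{2\sigma}X=J=(\rho+P)\Gamma w .
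\end{equation}
Initially choose $H_Y=\hat H_0$, with $\sigma$ and $1/X$ small and positive. Then $w>0$. The slice has constant curvature $-1/X^2$, so these data are $(m,\delta)$-close for any prescribed $m$ and $\delta$.

Define $n(\rho)$ and $T(\rho)$ by $dn/n=d\rho/(\rho+P)$ and $nT=\rho+P$, so that $d\ln T/d\ln n=P'$. The Euler equations read $\nabla\cdot(nu)=0$ and $\iota_u\,d(T\ub)=0$. Let $R=Ye^{z(\tau)}$, where $\dot z=-v/X$ describes a flow line. The Euler equations then integrate to
\begin{equation}\label{cons}
TwX=c_1,\qquad n\Gamma XR^2=c_2 ,
\end{equation}
with positive constants $c_1,c_2$. Equation (\ref{Vcon}) now gives $\sigma XR^2=c_1c_2/2$, so $\sigma$ stays positive.

Subtracting the two constraints gives
\[
\Big(H_Y-\frac1X\Big)\Big(3H_Y+\frac3X+2\sigma\Big)=\rho-\frac{(\rho+P)\,w}{\Gamma+w}\in(0,\rho] .
\]
So $H_Y>1/X$ persists, and $H_Y-1/X\le\rho/2\sigma\le1/(X\Gamma w)$. Also $1-v\le1/(\Gamma w)$. It follows that
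\[
0<\frac{\dot R}R=H_Y-\frac vX\le\frac2{X\Gamma w},\qquad \frac{\dot X}X>\sigma=\frac12\,nT\,\Gamma wX .
\]
Toward the past, $X$ and $R$ decrease, and $n\Gamma=c_2/XR^2$ increases. Since $T$ increases with $n$ and $d\ln T/d\ln n\le\chi$, we have $T\le C(n\Gamma)^\chi$ there. Therefore
\begin{equation}\label{key}
0<\frac{d\ln R}{d\ln X}\le\frac{4T}{c_1^2\,n\Gamma^2}\le C'(n\Gamma)^{\chi-1}\le C''X^{1-\chi}.
\end{equation}
The last expression is integrable in $\ln X$ down to $X=0$. Hence $R$ is bounded away from zero.

Equation (\ref{cons}) gives $n/T=(c_2/c_1)\,v/R^2$. The function $n/T$ increases from $0$ to $\infty$ with $\rho$, because $d\ln(n/T)/d\ln n\ge1-\chi$. So $\rho$ is bounded above. Then $w=c_1/TX$, and with it $v$, is bounded away from zero, and so is $\rho$.

Thus $\rho$ stays in a compact subset of $(0,\infty)$, on which $f$ and $g$ are bounded. All variables remain regular while $X>0$. Since $\dot X>\sigma X=c_1c_2/2R^2$, the function $X$ reaches zero at a finite time $\tau_-$.

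The region $\tau>\tau_-$ is the whole past Cauchy development. Indeed, every point of that development lies on a maximizing geodesic normal to $\Sigma$. No such geodesic maximizes beyond $\tau_-$, where the volume factor $XY^2$ vanishes.

The flow lines have finite $h$-length $\int f\,d\tau/\Gamma$. There is also an incomplete null geodesic. The plane $x=y=0$ is totally geodesic for $h$ by rotational symmetry, and its induced metric has determinant $-(fgX)^2$. At least one of its two null directions has $d\tau\ne0$ throughout. Along it, conservation of the momentum $p_z$ gives $|d\lambda|=fgX|d\tau|/|p_z|$, which has a finite integral. So (b) fails, whatever $f$ and $g$ are. This completes the proof of the theorem.

\medskip
We conclude with two comments. For $f\sim\xi^{-\alpha}$ and $g\sim\xi^{-\beta}$, the conditions reduce to
\[
\beta\ge\alpha\ge1 ,
\]
whereas criterion (ii) asks only for $\alpha\ge1$. In particular, no model with $g=1$ is stably nonsingular. Second, the metric seen by a probe of fixed energy $E$ is obtained from Eq.~(\ref{h}) by dividing $f$ and $g$ by the constants $f(E)$ and $g(E)$. This does not change Eq.~(\ref{crit}), so the classification is the same for each such probe.

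\section{Amelino-Camelia Dispersion Relation}

Following \cite{AAM}, take $P=(\gamma-1)\rho$ with $1<\gamma<2$, and $\epsilon\propto\rho^{1-1/\gamma}$. For Eq.~(\ref{AC}) we have $\rho_*=\infty$, so the model is not stably nonsingular. The counterexample above is a special solution with open slices. We now show that the failure also occurs for open sets of data on tori.

\medskip\noindent\textbf{Proposition.} \emph{Let $P=(\gamma-1)\rho$ with $1<\gamma<2$, let $\rho_*=\infty$, and suppose that}
\begin{equation}\label{fast}
\limsup_{\rho\to\infty}\ \frac fg\,\rho^{\frac1{3\gamma}-\frac12}=\infty .
\end{equation}
\emph{For all $m$ and $\delta$, there is a nonempty open set of $(m,\delta)$-close data on a 3-torus whose universes contain contractible closed timelike curves.}
\medskip

Equation (\ref{fast}) holds for Eq.~(\ref{AC}). It also holds whenever criterion (i) does and the FRW scale factor $a\propto g\rho^{-1/3\gamma}$ tends to zero. For radiation with $g=1$, it covers $f\sim\epsilon^n$ for every $n>1$.

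For the proof we use tilted Bianchi VII$_0$ solutions \cite{KE}. Let $\omega^1=\cos kz\,dx+\sin kz\,dy$ and $\omega^2=-\sin kz\,dx+\cos kz\,dy$, on a torus with $z$-period $2\pi/k$. Take
\[
\hh=-d\tau^2+a_1^2(\omega^1)^2+a_2^2(\omega^2+b\,dz)^2+a_3^2dz^2,\qquad \ub=-\Gamma d\tau+wa_1\omega^1 .
\]
Define
\[
H_i=\frac{\dot a_i}{a_i},\quad \hat H=\frac13\sum_iH_i,\quad s=\frac{a_2\dot b}{2a_3},\quad
\nu_1=\frac{ka_1}{a_2a_3},\quad \nu_2=\frac{ka_2}{a_1a_3}.
\]
Einstein's equations are
\begin{gather*}
\dot H_i+3\hat HH_i=\tfrac12(2-\gamma)\rho+F_i,\qquad \dot s=-(H_1+2H_2)s,\\
F_1=\tfrac12(\nu_2^2-\nu_1^2)+\gamma\rho w^2,\quad F_2=\tfrac12(\nu_1^2-\nu_2^2)+2s^2,\quad F_3=\tfrac12(\nu_1-\nu_2)^2-2s^2,\\
\sum_{i<j}H_iH_j-s^2-\tfrac14(\nu_1-\nu_2)^2=\rho(1+\gamma w^2),\qquad \gamma\rho\,\Gamma|w|=\nu_2|s| .
\end{gather*}
Put $W_i=H_i/\hat H-1$, $S=s/\hat H$ and $N_i=\nu_i/\hat H$, and let $Q$ be the Euclidean norm of $(W_i,S,N_i)$. For small $Q$, the constraints give
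\[
\rho=3\hat H^2\big(1+O(Q^2)\big),\qquad |w|=\frac{N_2|S|}{3\gamma}\big(1+O(Q^2)\big).
\]
Use the time $\ell$ defined by $d\ell=\hat Hd\tau$, with derivatives denoted by primes. Set $r=3-\frac32\gamma>0$ and $p=\frac32\gamma-1>0$. The evolution equations become
\begin{equation}\label{norm}
\frac{\hat H'}{\hat H}=-\frac{3\gamma}2+O(Q^2),\quad W_i'=-rW_i+O(Q^2),\quad
\frac{S'}S=-r+O(Q),\quad \frac{N_i'}{N_i}=p+O(Q).
\end{equation}

Choose a small $\zeta>0$ and a density $\rho_1=\rho_0e^{3\gamma L}$ with $L>0$. At $\ell=0$ set
\[
\rho=\rho_1,\quad a_i=1,\quad b=0,\quad W_i=0,\quad S=\zeta,\quad N_1=N_2=\zeta e^{-pL}.
\]
The constraints then fix $\hat H$, $k$ and $w$. Let $\mathcal E(\ell)=e^{-r\ell}+e^{-p(L-\ell)}$, whose integral over $[0,L]$ is bounded independently of $L$. On any initial subinterval of $[0,L]$ where $Q\le3\zeta\mathcal E$, integration of Eq.~(\ref{norm}) yields
\[
S=\zeta e^{-r\ell}(1+O(\zeta)),\qquad N_i=\zeta e^{-p(L-\ell)}(1+O(\zeta)),\qquad W_i=O(\zeta^2\mathcal E),
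\]
uniformly in $L$. For small $\zeta$ these imply $Q\le2\zeta\mathcal E$. By continuity, the estimates hold on all of $[0,L]$.

At $\ell=L$ we thus have $Q=O(\zeta)$ and $\hat H=\hat H_0(1+O(\zeta^2))$. The frame components of $\mathrm{Ric}(q)$, of $K-\hat H_0q$ and of their covariant derivatives are polynomials without constant term in $\nu_i$, $s$ and $H_i-\hat H_0$. So we can fix $\zeta$, independently of $L$, such that the data at $\ell=L$ are $(m,\delta/2)$-close.

On the early slice $\ell=0$, on the other hand,
\[
1\ge|w|\ge\frac{\zeta^2}{4\gamma}\Big(\frac{\rho_0}{\rho_1}\Big)^{\frac12-\frac1{3\gamma}} .
\]
By Eq.~(\ref{fast}) we can choose $\rho_1$ so that $(f/g)|w|>3$ there. Let $j_0=2.404\ldots$ be the first zero of the Bessel function $J_0$. Consider the curve in this slice given by
\[
kz=j_0\sin\varphi,\qquad k\frac{dx}{d\varphi}=\cos(j_0\sin\varphi),\qquad k\frac{dy}{d\varphi}=\sin(j_0\sin\varphi),\qquad 0\le\varphi\le2\pi .
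\]
It closes in $\mathbb R^3$ because $J_0(j_0)=0$. Its tangent $Z$ has $\omega^1(Z)=1/k$ and squared Euclidean length at most $(1+j_0^2)/k^2<7/k^2$. Hence
\[
k^2h(Z,Z)\le g^2(7+w^2)-f^2w^2<0 .
\]
This is a closed timelike curve. The inequality is strict on a compact curve, so by Cauchy stability it persists for all nearby data, with or without symmetry. This proves the proposition.

\section{Magueijo--Smolin Dispersion Relation}

Now take Eq.~(\ref{MS}). Suppose, as in \cite{AAM}, that the smooth function $\epsilon(\rho)$ first reaches $E_{Pl}$ at a finite density $\rho_*$, with $\epsilon'(\rho_*)>0$. Then $\alpha=\beta=1$, $f/g=1$ and $\xi f\to E_{Pl}/\epsilon'(\rho_*)$. The model is therefore stably nonsingular, for every equation of state in our class.

The geometric reason is that $h=\Omega^{-2}\hh$, with $\Omega=1-\epsilon/E_{Pl}$. The surface of limiting density is a conformal boundary in the sense of Penrose \cite{Penrose}. Condition (S3) says that the surfaces of constant density are uniformly spacelike, and it requires no smallness. In particular, any smooth solution yields a nonsingular past if it is continued back to a compact spacelike surface $\rho=\rho_*$ on which $u(\rho)<0$, however anisotropic or inhomogeneous that surface is.

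For FRW radiation, in conformal time $\eta$, we have $\hat a\propto\eta$ and $\epsilon=E_{Pl}/y$ with $y=\eta/\eta_*>1$. Then
\[
a=g\hat a\propto\frac{y^2}{y-1},\qquad t\propto\frac{y^2}2+y+\ln(y-1)+\mathrm{const}.
\]
The second relation is the exact solution of \cite{AAM}. Note that $y$ is proportional to $a/g$, and not to $a$. As $t\to-\infty$, the low-energy universe is a contracting de Sitter space with $H\to-\sqrt{\rho_*/3}$. It bounces at $y=2$ and then approaches ordinary radiation-dominated expansion.

The bounce needs no symmetry. For radiation $n\propto\epsilon^3$, so $\nabla\cdot(nu)=0$ makes the thermal volume of each fluid element proportional to $\epsilon^{-3}$. Its volume in the metric $h$ is therefore exactly proportional to
\[
\big[\epsilon\,(1-\epsilon/E_{Pl})\big]^{-3}.
\]
Every element contracts from infinite volume and turns around when its own mean energy equals $E_{Pl}/2$.

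\section{Conclusions}

We have replaced the sufficient FRW criteria of \cite{AAM} with the necessary and sufficient conditions (\ref{crit}). They apply to all small nonlinear perturbations, and they control causality, geodesic completeness and curvature together. The two examples of \cite{AAM} fall on opposite sides. The Magueijo--Smolin model has a stable bounce, while the model of Amelino-Camelia et al.\ contains closed timelike curves for open sets of data arbitrarily near FRW.

The results concern the past of the metrics seen by probes of fixed energy. The thermal metric remains incomplete, and we make no claim about the distant future. For finite $\rho_*$, the classification already holds for data on $T^3$. For $\rho_*=\infty$, our general obstruction uses special solutions with open slices, and it concerns their Cauchy developments, which may be extendible across a Cauchy horizon \cite{whimper}. On tori we have excluded such models only under Eq.~(\ref{fast}). Whether a model of unbounded density, such as one with rapidly growing $f=g$, can be nonsingular for generic compact data remains open.

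\end{document}
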